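\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Ball}{\mathfrak{Lip}_1}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\States}{\mathscr{S}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Kil}{\mathscr{K}}
\newcommand{\prop}{\mathsf{\Lambda}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\lprox}{\operatorname{prox}_{\mathrm{L}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
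\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proximity and Propinquity]{Rieffel's Proximity and the Quantum Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rieffel's proximity and Latr\'emoli\`ere's quantum Gromov-Hausdorff propinquity have the same convergent sequences and the same Cauchy sequences, for arbitrary C*-algebras. Indeed, a short trek can be replaced by a single short bridge with a finite rank pivot, with an explicit estimate in terms of a covering number. The covering number cannot be dispensed with: the infimum of the lengths of bridges fails the triangle inequality, even up to a modulus of continuity. In contrast, the proximity built from Jordan-Lie Leibniz Lip-norms is H\"older equivalent to the propinquity on spaces of bounded diameter.
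\end{abstract}

\maketitle

\section{Introduction}

Two compact metric spaces are close in the sense of Gromov when their disjoint union carries a metric which extends the two given ones and in which each space is almost dense. In noncommutative metric geometry, as initiated by Connes \cite{Connes89} and Rieffel \cite{Rieffel98}, a compact metric space becomes a unital C*-algebra with a seminorm, called a Lip-norm, in the role of the Lipschitz constant. The disjoint union becomes a direct sum, and Gromov's definition leads to Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel04}. That distance ignores the multiplication. To transport vector bundles from one space to a nearby one, the Lip-norm on the direct sum should satisfy a Leibniz inequality \cite{Rieffel10vb}. Adding this requirement to the definition gives Rieffel's \emph{proximity} \cite{Rieffel10}.

The proximity is the most direct C*-algebraic version of Gromov's distance, but it has been hard to use. A quotient of a Leibniz seminorm need not be Leibniz, so the usual proof of the triangle inequality breaks down. It was not even known whether a sequence which converges for the proximity must be Cauchy for it. Rieffel proved this for matrix algebras converging to coadjoint orbits in \cite{Rieffel09}, by means of highest weight vectors, and pointed out there the lack of any general estimate. Latr\'emoli\`ere \cite{Lat16} went around the difficulty with a new metric, the \emph{quantum Gromov-Hausdorff propinquity} $\prop$. He assigns a length to a \emph{bridge}, which consists of two embeddings into a common C*-algebra and an element, the \emph{pivot}, which approximately intertwines them. He then minimizes the total length over finite chains of bridges, called \emph{treks}. The dual propinquity \cite{Lat15,Lat17} obtains the triangle inequality by allowing algebras larger than the direct sum. These metrics have become the standard tools of the subject. Whether they control the proximity, which they were designed to replace, is left open in \cite[Remark 6.5]{Lat16}.

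We prove in this paper that they define the same convergence. A sequence of compact C*-metric spaces converges, or is Cauchy, for Rieffel's proximity if and only if it converges, or is Cauchy, for the propinquity. In particular, every sequence which converges for the proximity is Cauchy for it, and every convergence theorem for the propinquity between compact C*-metric spaces is a convergence theorem in Rieffel's original sense. No nuclearity, exactness or lifting property is needed.

The reason is that intermediate spaces can be removed from a short trek. Write $\beta(\A,\B)$ for the infimum of the lengths of the bridges from $\A$ to $\B$. Our main result, Theorem (\ref{main}), bounds $\beta(\A,\B)$ explicitly in terms of $\prop(\A,\B)$, the diameter of $\A$, and a covering number of the Lipschitz ball of $\A$. The natural attempt, discussed in \cite{Rieffel09,Lat16}, is to multiply consecutive pivots in an amalgamated product, but their product may vanish. We discard the pivots altogether. From the trek we keep only the fact that each state of $\A$ has nearly the same noncommutative moments as some state of $\B$. We then show that two states with close moments have approximately intertwined GNS representations.

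Two further theorems examine whether the covering number is needed. For bridges, it is. In Theorem (\ref{counter}) we construct finite dimensional spaces $\A_p$, $\B_p$, $\D_p$ of uniformly bounded diameter such that:
\begin{equation*}
\beta(\A_p,\D_p)\longrightarrow 0,\qquad \beta(\D_p,\B_p)\longrightarrow 0,\qquad \beta(\A_p,\B_p)\geq\frac16 .
\end{equation*}
Thus treks are superfluous for the topology, but necessary for the metric. In this example, no derivation into a normed bimodule brings $\A_p$ and $\B_p$ together, although such derivations are the standard source of Leibniz Lip-norms. For general Leibniz Lip-norms, on the other hand, the covering number is not needed. Let $\lprox$ be the proximity defined with the Jordan-Lie form of the Leibniz inequality used in \cite{Lat16}. In Corollary (\ref{holder}) we prove that:
\begin{equation*}
\tfrac12\prop(\A,\B)\leq\lprox(\A,\B)\leq 8\sqrt{\diam(\A)\,\prop(\A,\B)}+114\,\prop(\A,\B).
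\end{equation*}
We do not decide whether either proximity satisfies the triangle inequality exactly, nor whether a bound independent of covering numbers holds for Rieffel's strongly Leibniz version.

The closest earlier results treat particular families. Rieffel \cite{Rieffel10,Rieffel09} builds pivots from coherent states. Latr\'emoli\`ere \cite{Lat15b} builds finite rank pivots for fuzzy and quantum tori from their regular representations, and our pivots may be seen as a general form of his. For continuous fields of nuclear C*-algebras, the work of Kerr and Li \cite{KerrLi}, based on Blanchard's subtrivialization theorem \cite{Blanchard}, provides bridges whose pivot is the unit. Several of our tools are classical. Averaging the projections of a filtration is a standard way to obtain quasicentral approximate units \cite{Arveson,Voiculescu}, and we regularize Gram matrices with Voiculescu's semicircular systems \cite{VDN}. Our correspondences repackage the target sets of \cite[Section 5]{Lat16}, and comparing multiplications on Lipschitz balls is an idea of Li \cite{Li03}. The distance to the scalars is studied as a Leibniz seminorm in \cite{Rieffel14}. The nearly orthogonal vectors in our counterexample are those of \cite{DeVore}.

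Section 2 recalls the quantities to be compared. Section 3 extracts from a trek the information which we use. We construct the single bridge in Section 4, and the Leibniz Lip-norms on direct sums in Section 5. Section 6 contains the counterexample. We conclude in Section 7 with the comparison of the proximity and the propinquity.

\section{Proximities, Bridges and Treks}

We begin with the objects of \cite{Lat16} and \cite{Rieffel10}.

\begin{notation}
Let $\A$ be a unital C*-algebra. We write $\sa{\A}$ for its self-adjoint part and $\States(\A)$ for its state space, and we identify scalars with multiples of the unit. The Jordan and Lie products are $a\circ b=\frac12(ab+ba)$ and $\{a,b\}=\frac1{2i}(ab-ba)$. The symbol $\star$ stands for either of them, so that $\|a\star b\|\leq\|a\|\|b\|$.

For $a\in\sa{\A}$, we set $\rad(a)=\min_{t\in\R}\|a-t\|$, which is half the diameter of the spectrum of $a$. We call $a$ \emph{centered} when $\rad(a)=\|a\|$. Every $a\in\sa{\A}$ can be written as:
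\begin{equation}\label{center-eq}
a=s+a_0,\quad\text{with $s\in\R$, $a_0$ centered, and }\|a\|=|s|+\|a_0\|.
\end{equation}
Seminorms may take the value $\infty$.
\end{notation}

\begin{definition}
A \emph{Lip-norm} on $\A$ is a seminorm $\Lip$ on $\sa{\A}$, finite on a dense subspace and vanishing exactly on $\R$, such that:
\begin{equation*}
\mathsf{mk}_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}
\end{equation*}
metrizes the weak* topology of $\States(\A)$. It is a \emph{Leibniz Lip-norm} when it is also lower semi-continuous and satisfies, for both products:
\begin{equation*}
\Lip(a\star b)\leq\|a\|\Lip(b)+\Lip(a)\|b\| .
\end{equation*}
The pair $(\A,\Lip)$ is then a \emph{Leibniz quantum compact metric space}, or briefly a \emph{Leibniz space}.
\end{definition}

We usually write $\A$ for $(\A,\Lip_\A)$. We set $\Ball(\A)=\{a\in\sa{\A}:\Lip_\A(a)\leq1\}$, and we denote the diameter of $\States(\A)$ by $\diam(\A)$. Thus $\diam(\A)$ is twice the supremum of $\rad$ on $\Ball(\A)$.

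We shall use the criterion of \cite{Rieffel98,OzawaRieffel}: a densely finite seminorm $\Lip$ vanishing exactly on $\R$ is a Lip-norm if and only if $\{a:\Lip(a)\leq1,\ \varphi(a)=0\}$ is totally bounded for some state $\varphi$. In particular, a Leibniz space $\A$ is separable, and closed bounded subsets of $\Ball(\A)$ are compact.

\begin{definition}[\cite{Rieffel10}]
A \emph{C*-metric} on a unital C*-algebra $\A$ is a lower semi-continuous seminorm $\Lip$ on $\A$ which restricts to a Lip-norm on $\sa{\A}$ and satisfies:
\begin{equation*}
\Lip(a^\ast)=\Lip(a),\quad \Lip(ab)\leq\|a\|\Lip(b)+\Lip(a)\|b\|,\quad \Lip(c^{-1})\leq\|c^{-1}\|^2\Lip(c)
\end{equation*}
for all $a,b$ and all invertible $c$. The pair $(\A,\Lip)$ is a \emph{compact C*-metric space}. By restriction, it is a Leibniz space.
\end{definition}

\begin{definition}
Let $\A,\B$ be Leibniz spaces. A Lip-norm $\Lip$ on $\A\oplus\B$ is \emph{admissible} when its quotients on $\sa{\A}$ and $\sa{\B}$ are $\Lip_\A$ and $\Lip_\B$. We then write $h(\Lip)$ for the Hausdorff distance between $\States(\A)$ and $\States(\B)$ in $(\States(\A\oplus\B),\mathsf{mk}_\Lip)$.

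The \emph{Leibniz proximity} $\lprox(\A,\B)$ is the infimum of $h(\Lip)$ over all admissible Leibniz Lip-norms. When $\A$ and $\B$ are compact C*-metric spaces, \emph{Rieffel's proximity} $\prox(\A,\B)$ is the same infimum over those admissible Lip-norms which are restrictions of C*-metrics \cite[Definition 5.6]{Rieffel10}.
\end{definition}

\begin{definition}[\cite{Lat16}]
A \emph{bridge} $(\D,\omega,\pi_\A,\pi_\B)$ from $\A$ to $\B$ consists of a unital C*-algebra $\D$, unital *-monomorphisms $\pi_\A:\A\to\D$ and $\pi_\B:\B\to\D$, and a \emph{pivot} $\omega\in\D$ whose \emph{$1$-level}:
\begin{equation*}
\States_1(\omega)=\{\theta\in\States(\D):\theta(d\omega)=\theta(\omega d)=\theta(d)\text{ for all }d\in\D\}
\end{equation*}
is not empty. Its \emph{reach} is the Hausdorff distance in $\D$ between $\pi_\A(\Ball(\A))\omega$ and $\omega\pi_\B(\Ball(\B))$. Its \emph{height} is the larger of the Hausdorff distances from $\States_1(\omega)\circ\pi_\A$ to $\States(\A)$ and from $\States_1(\omega)\circ\pi_\B$ to $\States(\B)$. Its \emph{length} is the maximum of its reach and its height.

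We write $\beta(\A,\B)$ for the infimum of the lengths of bridges from $\A$ to $\B$. It is symmetric, as one sees by taking the adjoint of the pivot. For a class $\mathcal C$ of Leibniz spaces containing $\A$ and $\B$, we set:
\begin{equation*}
\prop_{\mathcal C}(\A,\B)=\inf\Big\{\sum_{j=1}^k\beta(\A_j,\A_{j+1}):k\geq1,\ \A_j\in\mathcal C,\ \A_1=\A,\ \A_{k+1}=\B\Big\}.
\end{equation*}
The \emph{quantum propinquity} $\prop$ is obtained when $\mathcal C$ is the class of all Leibniz spaces.
\end{definition}

Bridges produce admissible Lip-norms as follows.

\begin{theorem}[{\cite[Theorem 6.3]{Lat16}, \cite[Theorem 6.2]{Rieffel10}}]\label{known}
Let $(\D,\omega,\pi_\A,\pi_\B)$ be a bridge of length less than $\lambda$ between two Leibniz spaces. Then:
\begin{equation*}
\Lip(a,b)=\max\left\{\Lip_\A(a),\Lip_\B(b),\lambda^{-1}\|\pi_\A(a)\omega-\omega\pi_\B(b)\|\right\}
\end{equation*}
is an admissible Leibniz Lip-norm with $h(\Lip)\leq2\lambda$. If $\A$ and $\B$ are compact C*-metric spaces, then $\Lip$ is the restriction of a C*-metric.
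\end{theorem}

The following inequalities are elementary. The rest of the paper concerns their converses.

\begin{proposition}\label{easy}
Let $\A,\B$ be Leibniz spaces, let $\Lip$ be an admissible Leibniz Lip-norm, and let $\D=(\A\oplus\B,\Lip)$. Then $\beta(\A,\D)\leq h(\Lip)$ and $\beta(\D,\B)\leq h(\Lip)$. Consequently:
\begin{equation*}
\prop\leq\prop_{\mathcal C}\leq\beta\quad\text{and}\quad\tfrac12\prop\leq\lprox\leq2\beta,
\end{equation*}
and $\lprox\leq\prox\leq2\beta$ on compact C*-metric spaces.
\end{proposition}

\begin{proof}
Embed $\D$ and $\A$ in $\A\oplus(\A\otimes_{\min}\B)$ by $(a,b)\mapsto(a,1\otimes b)$ and $a\mapsto(a,a\otimes1)$, and take $\omega=(1,0)$. The reach is zero, since $\Lip_\A$ is the quotient of $\Lip$. The $1$-level consists of the states of the first summand. Hence the height is the Hausdorff distance from $\States(\A)$ to $\States(\D)$. This is at most $h(\Lip)$, because $\States(\D)$ is the convex hull of $\States(\A)\cup\States(\B)$. The case of $\B$ is identical, so $\prop\leq2\lprox$. The other inequalities follow from the definitions and Theorem (\ref{known}).
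\end{proof}

\section{Correspondences}

We isolate the information which a trek gives about its two ends.

\begin{definition}
Let $\A,\B$ be Leibniz spaces. A subset $R$ of $\Ball(\A)\times\Ball(\B)$ is a \emph{relation} when it is closed and convex, satisfies $R=-R=R+\R(1,1)$, and projects onto both factors. Given $\varepsilon>0$, a relation $R$ is an \emph{$\varepsilon$-correspondence} when:
\begin{enumerate}
\item[(C1)] $\big|\|a\|-\|b\|\big|\leq\varepsilon$ for all $(a,b)\in R$;
\item[(C2)] for all $x,y\in R$ and both products, the element $\dfrac{x\star y}{\|x\|+\|y\|+2\varepsilon}$ of $\A\oplus\B$ is within distance $\varepsilon$ of a point of $R$.
\end{enumerate}
It is \emph{exact} when the elements in (C2) belong to $R$.
\end{definition}

If $(a,b)$ and $(a',b')$ lie in $R$, then so does half of their difference. Thus (C1) gives:
\begin{equation}\label{difference-eq}
\big|\|a-a'\|-\|b-b'\|\big|\leq2\varepsilon .
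\end{equation}

The next proposition is a form of the estimates on target sets in \cite[Section 5]{Lat16}. We include its short proof.

\begin{proposition}\label{trek}
If $\prop(\A,\B)<\lambda$, then there is an exact $2\lambda$-correspondence between $\A$ and $\B$.
\end{proposition}

\begin{proof}
Choose Leibniz spaces $\A=\A_1,\ldots,\A_{k+1}=\B$ and bridges $(\D_j,\omega_j,\pi_j,\pi_j')$ from $\A_j$ to $\A_{j+1}$, of length less than $\lambda_j$, where $\sum_j\lambda_j=\lambda$. Call $(a_1,\ldots,a_{k+1})$ a \emph{chain} when $a_j\in\Ball(\A_j)$ and $\|\pi_j(a_j)\omega_j-\omega_j\pi'_j(a_{j+1})\|\leq\lambda_j$ for all $j$. Let $R$ be the closure of the set of pairs $(a_1,a_{k+1})$ of ends of chains. By the definition of the reach, $R$ projects onto both Lipschitz balls, so $R$ is a relation.

Let $(a_j)$ be a chain and let $\varphi\in\States(\A_{j+1})$. Choose $\theta\in\States_1(\omega_j)$ with $\theta\circ\pi'_j$ within $\lambda_j$ of $\varphi$. Then:
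\begin{equation*}
|\varphi(a_{j+1})|\leq\lambda_j+|\theta(\omega_j\pi'_j(a_{j+1}))|\leq2\lambda_j+|\theta(\pi_j(a_j)\omega_j)|\leq2\lambda_j+\|a_j\|.
\end{equation*}
By symmetry, $\big|\|a_{j+1}\|-\|a_j\|\big|\leq2\lambda_j$. Hence $\big|\|a_j\|-\|a_1\|\big|\leq2\lambda$ for all $j$, which proves (C1).

Let $(a_j)$ and $(c_j)$ be chains with pairs of ends $x$ and $y$, and set $M=\|x\|+\|y\|+4\lambda$. We have just seen that $\|a_i\|+\|c_j\|\leq M$ for all $i,j$. Thus $\Lip_{\A_j}(a_j\star c_j)\leq M$, and:
\begin{equation*}
\|\pi_j(a_jc_j)\omega_j-\omega_j\pi'_j(a_{j+1}c_{j+1})\|\leq\|a_j\|\lambda_j+\lambda_j\|c_{j+1}\|\leq M\lambda_j .
\end{equation*}
The same bound holds with $a$ and $c$ exchanged. So $(a_j\star c_j/M)$ is a chain, and $x\star y/M\in R$. This property and (C1) pass to the closure.
\end{proof}

Condition (C1) can be expressed in terms of states.

\begin{lemma}\label{states}
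Let $R$ be a relation such that $\big|\|a\|-\|b\|\big|\leq\varepsilon$ for all $(a,b)\in R$. For every $\varphi\in\States(\A)$ there is $\psi\in\States(\B)$ such that:
\begin{equation}\label{match-eq}
|\varphi(a)-\psi(b)|\leq\varepsilon\quad\text{for all }(a,b)\in R.
\end{equation}
The same holds with the roles of $\A$ and $\B$ exchanged.
\end{lemma}

\begin{proof}
Adding a large scalar to $(a,b)\in R$, we see that the maxima of the spectra of $a$ and $b$ differ by at most $\varepsilon$. Hence $\min_\psi(\varphi(a)-\psi(b))\leq\varepsilon$. The expression $\varphi(a)-\psi(b)$ is affine and continuous in each of the variables $\psi$ and $(a,b)$. Since $\States(\B)$ is compact and convex and $R$ is convex, the minimax theorem \cite{Sion} provides one $\psi$ with $\varphi(a)-\psi(b)\leq\varepsilon$ on all of $R$. We conclude since $R=-R$.
\end{proof}

\section{From a Trek to a Single Bridge}

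Our pivots come from the following statement about Hilbert spaces. The norm on its left hand side is the operator norm, although its hypothesis concerns only one vector in each space.

\begin{proposition}\label{pivot}
Let $n,d\geq1$ be integers and let $\alpha>0$. Let $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ be self-adjoint contractions on Hilbert spaces $\Hil$ and $\Kil$ respectively. Let $\xi\in\Hil$ and $\eta\in\Kil$ be unit vectors such that:
\begin{equation*}
|\langle w(a)\xi,\xi\rangle-\langle w(b)\eta,\eta\rangle|\leq\alpha
\end{equation*}
for every word $w$ of length at most $2d$ in $n$ letters. Set $\mu=(9n+9)^d\alpha$. Then there is a finite rank contraction $T:\Kil\to\Hil$ such that $T\eta=\xi$, $T^\ast\xi=\eta$ and:
\begin{equation*}
\|a_iT-Tb_i\|\leq\frac2d+4\sqrt\mu\qquad(i=1,\ldots,n).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\mathcal P_j$ be the space of polynomials of degree at most $j$ in noncommuting self-adjoint variables $X_1,\ldots,X_n$. Let $\|p\|_1$ be the sum of the moduli of the coefficients of $p$. Applying the hypothesis to $p^\ast p$ gives:
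\begin{equation}\label{gram-eq}
\|p(b)\eta\|^2\leq\|p(a)\xi\|^2+\alpha\|p\|_1^2\qquad(p\in\mathcal P_d).
\end{equation}

\emph{We first absorb the error term in a third representation.} Let $\mathscr F$ be the Hilbert space with orthonormal basis $(e_w)$ indexed by all words, and let $\Omega$ be the vector of the empty word. Set $\ell_ie_w=e_{iw}$ and $s_i=\frac12(\ell_i+\ell_i^\ast)$. Define polynomials by $W_\emptyset=1$ and:
\begin{equation*}
W_{iw}=\begin{cases}2X_iW_w-W_{w'}&\text{if }w=iw',\\2X_iW_w&\text{if $w$ does not begin with $i$.}\end{cases}
\end{equation*}
By induction, $W_w(s)\Omega=e_w$ and $\|W_w\|_1\leq3^{|w|}$. The $W_w$ with $|w|\leq d$ form a basis of $\mathcal P_d$ with at most $(n+1)^d$ elements. By the Cauchy-Schwarz inequality, $\|p\|_1^2\leq(9n+9)^d\|p(s)\Omega\|^2$ on $\mathcal P_d$.

Consider the self-adjoint contractions $g_i=a_i\oplus s_i$ on $\Hil\oplus\mathscr F$ and the vector $\zeta=\xi\oplus\sqrt\mu\,\Omega$. By Inequality (\ref{gram-eq}), both $\|p(a)\xi\|$ and $\|p(b)\eta\|$ are at most $\|p(g)\zeta\|$ for $p\in\mathcal P_d$. Let $E_j=\{p(g)\zeta:p\in\mathcal P_j\}$. We can thus define contractions $U$ and $V$, vanishing on $E_d^\perp$, by:
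\begin{equation*}
Up(g)\zeta=p(a)\xi,\qquad Vp(g)\zeta=p(b)\eta\qquad(p\in\mathcal P_d).
\end{equation*}
On $E_{d-1}$ we have $a_iU=Ug_i$ and $b_iV=Vg_i$.

\emph{We now cut off gradually along the filtration.} Let $P_j$ be the projection onto $E_j$, let $Q_j=P_j-P_{j-1}$ with $P_{-1}=0$, and set $u=\frac1d\sum_{j=0}^{d-1}P_j$. Then $0\leq u\leq1$, $u\zeta=\zeta$, and the range of $u$ lies in $E_{d-1}$. Since $g_i$ is self-adjoint and $g_iE_j\subseteq E_{j+1}$, we have:
\begin{equation*}
g_iu-ug_i=\frac1d\sum_{j=0}^{d-1}Q_{j+1}g_iQ_j-\frac1d\sum_{j=0}^{d-1}Q_jg_iQ_{j+1}.
\end{equation*}
In each sum, the terms have orthogonal supports and orthogonal ranges. Hence $\|g_iu-ug_i\|\leq2/d$.

Let $T_0=UuV^\ast$. Then $a_iT_0=Ug_iuV^\ast$ and $T_0b_i=U(b_iVu)^\ast=Uug_iV^\ast$. Therefore:
\begin{equation*}
\|a_iT_0-T_0b_i\|\leq\frac2d .
\end{equation*}

\emph{Last, we correct $T_0$ on the two given vectors.} As $V\zeta=\eta$ and $\|\zeta\|^2=1+\mu$, we have $\|V^\ast\eta-\zeta\|^2\leq1-2+(1+\mu)=\mu$. So $\|T_0\eta-\xi\|=\|Uu(V^\ast\eta-\zeta)\|\leq\sqrt\mu$. In the same way, $\|T_0^\ast\xi-\eta\|\leq\sqrt\mu$. Let $p_\xi,p_\eta$ be the projections onto $\C\xi,\C\eta$, and set:
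\begin{equation*}
T=\langle\,\cdot\,,\eta\rangle\xi+(1-p_\xi)T_0(1-p_\eta).
\end{equation*}
This is a finite rank contraction with $T\eta=\xi$ and $T^\ast\xi=\eta$. Moreover:
\begin{equation*}
T_0-T=\langle\,\cdot\,,\eta\rangle(T_0\eta-\xi)+p_\xi T_0(1-p_\eta)
\end{equation*}
has norm at most $2\sqrt\mu$. The estimate follows.
\end{proof}

\begin{definition}
Let $\A$ be a Leibniz space and let $\delta>0$. The \emph{covering number} $n(\A,\delta)$ is the least $n$ for which there are $a_1,\ldots,a_n\in\Ball(\A)$ such that $\min_i\rad(a-a_i)\leq\delta$ for all $a\in\Ball(\A)$. It is finite by the criterion recalled in Section 2.
\end{definition}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\A,\B$ be Leibniz spaces, and let $\rho,\lambda>0$ satisfy $\diam(\A)\leq2\rho$ and $\prop(\A,\B)<\lambda\leq\rho/2$. Let $\delta>0$, let $n=n(\A,\delta)$, and let $d\geq1$ be an integer. Then there is a bridge from $\A$ to $\B$, whose pivot is a finite rank contraction on a Hilbert space, of length at most:
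\begin{equation*}
\delta+4\lambda+\frac{4\rho}{d}+4\,\big(324(n+1)\big)^{d/2}\sqrt{\rho\lambda}.
\end{equation*}
\end{theorem}

\begin{proof}
Set $\varepsilon=2\lambda\leq\rho$. By Proposition (\ref{trek}), there is an exact $\varepsilon$-correspondence $R$. Choose $a_1,\ldots,a_n$ as in the definition of $n(\A,\delta)$. We may take them centered, so that $\|a_i\|\leq\rho$. Choose $x_i=(a_i,b_i)\in R$. By (C1), the elements $z_i=x_i/(2\rho)$ are self-adjoint contractions in $\A\oplus\B$.

\begin{claim}\label{moments}
If $\varphi,\psi$ are states satisfying Inequality (\ref{match-eq}), regarded as states of $\A\oplus\B$, then for every word $w$ of length $k$:
\begin{equation*}
|\varphi(w(z))-\psi(w(z))|\leq\frac{6^k\varepsilon}{8\rho}.
\end{equation*}
\end{claim}

The case $k=0$ is trivial. For $k\geq1$, set $M_k=6^{k-1}/(2\rho)$. We show by induction that the real and imaginary parts $y_1,y_2$ of $w(z)$ lie in $M_kR$. This is clear for $k=1$. Suppose that it holds for $w$. Since $\|y_j\|\leq1$ and $R$ is exact:
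\begin{equation*}
z_i\star y_j\in\frac{M_k}{2\rho}\Big(2\rho+\frac1{M_k}+2\varepsilon\Big)R\subseteq3M_kR .
\end{equation*}
The real and imaginary parts of $z_iw(z)$ are $z_i\circ y_1-\{z_i,y_2\}$ and $\{z_i,y_1\}+z_i\circ y_2$. They therefore lie in $6M_kR$, which completes the induction. The difference to be estimated is thus at most $\sqrt2M_k\varepsilon\leq6^k\varepsilon/(8\rho)$.

\begin{claim}\label{assemble}
Let $\theta=4\rho/d+4(324(n+1))^{d/2}\sqrt{\rho\lambda}$. There is a bridge of height at most $\delta$, whose pivot $\omega$ is a finite rank contraction, such that $\|\pi_\A(a_i)\omega-\omega\pi_\B(b_i)\|\leq\theta$ for all $i$.
\end{claim}

Apply Lemma (\ref{states}) to finite $\delta$-dense subsets of both state spaces. We obtain pairs $(\varphi_l,\psi_l)$, $1\leq l\leq q$, each satisfying Inequality (\ref{match-eq}), such that the $\varphi_l$ are $\delta$-dense in $\States(\A)$ and the $\psi_l$ are $\delta$-dense in $\States(\B)$. Let $(\Hil_l,\pi_l,\xi_l)$ and $(\Kil_l,\pi'_l,\eta_l)$ be their GNS representations.

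By Claim (\ref{moments}), Proposition (\ref{pivot}) applies to $\pi_l(a_i)/(2\rho)$ and $\pi_l'(b_i)/(2\rho)$, with $\alpha=36^d\varepsilon/(8\rho)$. In this case $\mu=(324(n+1))^d\lambda/(4\rho)$. We get finite rank contractions $T_l$ with $T_l\eta_l=\xi_l$, $T_l^\ast\xi_l=\eta_l$ and:
\begin{equation*}
\|\pi_l(a_i)T_l-T_l\pi'_l(b_i)\|\leq2\rho\Big(\frac2d+4\sqrt\mu\Big)=\theta .
\end{equation*}

Let $(\Hil,\pi_\A)$ be the direct sum of the $\pi_l$ and of a faithful unital representation of $\A$ on a separable infinite dimensional space. Define $(\Kil,\pi')$ likewise for $\B$, and let $T=T_1\oplus\cdots\oplus T_q\oplus0$. Choose a unitary $W:\Hil\to\Kil$ with $W\xi_l=\eta_l$ for all $l$. Set $\pi_\B=W^\ast\pi'(\cdot)W$ and $\omega=TW$. Then:
\begin{equation*}
\pi_\A(a_i)\omega-\omega\pi_\B(b_i)=\big(\pi_\A(a_i)T-T\pi'(b_i)\big)W
\end{equation*}
has norm at most $\theta$. Also $\omega\xi_l=\omega^\ast\xi_l=\xi_l$. So the vector state of $\xi_l$ on $B(\Hil)$ lies in $\States_1(\omega)$, and it restricts to $\varphi_l$ on $\A$ and to $\psi_l$ on $\B$. This proves the claim.

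\medskip
It remains to estimate the reach. Every element of either Lipschitz ball is a coordinate of some $(a,b)\in R$. Choose $i$ and $t\in\R$ with $\|a-(a_i+t)\|\leq\delta$. By Inequality (\ref{difference-eq}), $\|b-(b_i+t)\|\leq\delta+2\varepsilon$. Since $\|\omega\|\leq1$, we obtain:
\begin{align*}
\|\pi_\A(a)\omega-\omega\pi_\B(b_i+t)\|&\leq\theta+\delta,\\
\|\pi_\A(a_i+t)\omega-\omega\pi_\B(b)\|&\leq\theta+\delta+2\varepsilon.
\end{align*}
The length of our bridge is thus at most $\theta+\delta+4\lambda$.
\end{proof}

\section{The Leibniz Proximity}

We now construct admissible Lip-norms without bridges, and with no dependence on covering numbers. The distance to a correspondence satisfies the Leibniz inequality only up to a small error. The seminorm $\rad$ satisfies it with room to spare: for centered $x,y$ we have $\rad(x\star y)\leq\|x\|\|y\|$, while the Leibniz inequality allows $2\|x\|\|y\|$. A small multiple of $\rad$ will absorb the error.

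\begin{theorem}\label{rectify}
Let $\A,\B$ be Leibniz spaces with $\diam(\A)\leq2\rho$. If there is an $\varepsilon$-correspondence between $\A$ and $\B$, then there is an admissible Leibniz Lip-norm $\Lip$ on $\A\oplus\B$ with:
\begin{equation*}
h(\Lip)\leq8\sqrt{\rho\varepsilon}+57\varepsilon .
\end{equation*}
\end{theorem}

\begin{proof}
Let $R$ be an $\varepsilon$-correspondence. Set $\delta=8\sqrt{\rho\varepsilon}+56\varepsilon$ and $\kappa=56\varepsilon/\delta$. Then $\kappa\leq1$, and $\kappa(\rho+\varepsilon)\leq\delta$ because $\delta^2\geq56\varepsilon(\rho+\varepsilon)$. For $x=(a,b)\in\Ball(\A)\times\Ball(\B)$, define:
\begin{equation*}
e(x)=\min\{\|b-b_0\|:(a,b_0)\in R\}.
\end{equation*}
Closed bounded subsets of $R$ are compact, so the minimum exists and $e$ is lower semi-continuous. The function $e$ is convex, even, and invariant under the addition of scalars. Let:
\begin{equation*}
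K=\{x\in\Ball(\A)\times\Ball(\B):e(x)+\kappa\rad(x)\leq\delta\},
\end{equation*}
where $\rad$ is computed in $\A\oplus\B$. Let $\Lip$ be the Minkowski functional of $K$. As $K$ is closed, convex and symmetric, $\Lip$ is a lower semi-continuous seminorm with unit ball $K$.

\begin{claim}
The seminorm $\Lip$ is an admissible Lip-norm, and $h(\Lip)\leq\delta+\varepsilon$.
\end{claim}

If $x\in R$, then $e(x)=0$, and $\rad(x)\leq\rho+\varepsilon$ by (C1). Thus $R\subseteq K$. So $K$ is a relation, and the quotients of $\Lip$ are $\Lip_\A$ and $\Lip_\B$.

By convexity, $K$ contains a small positive multiple of each element of $\Ball(\A)\times\Ball(\B)$. Hence $\Lip$ is finite on a dense subspace. Since $\rad$ is bounded on $K$, the seminorm $\Lip$ vanishes exactly on the scalars, and the elements of $K$ annihilated by a given state form a bounded set. This set lies in $\Ball(\A)\times\Ball(\B)$, so it is totally bounded, and $\Lip$ is a Lip-norm. Last, $\big|\|a\|-\|b\|\big|\leq\delta+\varepsilon$ on $K$, and Lemma (\ref{states}) gives the bound on $h(\Lip)$.

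\begin{claim}\label{centered}
If $x,y\in K$ are centered and $S=\|x\|+\|y\|>0$, then $w=x\star y/S$ lies in $K$.
\end{claim}

Write $x=(a,b)$ and $y=(a',b')$. Since $y\star x=\pm\, x\star y$, we may assume $\|x\|\leq\|y\|$. The Leibniz inequalities in $\A$ and $\B$ give $w\in\Ball(\A)\times\Ball(\B)$. Choose $c$ such that $(a\star a'/S,c)\in R$.

Suppose first that $\|x\|<\delta/4$. Then $\|w\|<\delta/4$, and $\|c\|\leq\|w\|+\varepsilon$ by (C1). Hence $e(w)+\kappa\rad(w)\leq3\|w\|+\varepsilon\leq\delta$, and $w\in K$.

Suppose now that $\|x\|\geq\delta/4$, so that $S\geq\delta/2$. Choose $\hat x=(a,b_0)$ and $\hat y=(a',b_0')$ in $R$ with $\|b-b_0\|=e(x)$ and $\|b'-b'_0\|=e(y)$. By (C1), $\|\hat x\|\leq\|x\|+\varepsilon$ and $\|\hat y\|\leq\|y\|+\varepsilon$. Writing $b\star b'-b_0\star b'_0=(b-b_0)\star b'+b_0\star(b'-b_0')$, we get:
\begin{equation}\label{first-error-eq}
\|b\star b'-b_0\star b_0'\|\leq e(x)\|y\|+\|x\|e(y)+\varepsilon\delta .
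\end{equation}
Let $M=\|\hat x\|+\|\hat y\|+2\varepsilon\leq S+4\varepsilon$. By (C2), there is $z=(z_\A,z_\B)\in R$ with $\|\hat x\star\hat y-Mz\|\leq\varepsilon M$. By convexity and symmetry:
\begin{equation*}
(Mz_\A-a\star a',\ Mz_\B-Sc)\in(M+S)R .
\end{equation*}
The first coordinate has norm at most $\varepsilon M$. By (C1), the second has norm at most $\varepsilon M+\varepsilon(M+S)$. Therefore:
\begin{equation}\label{second-error-eq}
\|b_0\star b'_0-Sc\|\leq3\varepsilon M+\varepsilon S\leq4\varepsilon S+12\varepsilon^2 .
\end{equation}
As $56\varepsilon\leq\delta\leq2S$, Inequalities (\ref{first-error-eq}) and (\ref{second-error-eq}) yield:
\begin{equation*}
S\,e(w)\leq e(x)\|y\|+\|x\|e(y)+7\varepsilon S .
\end{equation*}
Since $x,y\in K$ are centered, $e(x)\leq\delta-\kappa\|x\|$ and $e(y)\leq\delta-\kappa\|y\|$. Also $S\rad(w)\leq\|x\|\|y\|$. We conclude that:
\begin{equation*}
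S\big(e(w)+\kappa\rad(w)\big)\leq\delta S-\kappa\|x\|\|y\|+7\varepsilon S\leq\delta S,
\end{equation*}
because $\kappa\|x\|\|y\|\geq\kappa\cdot\frac\delta4\cdot\frac S2=7\varepsilon S$. This proves the claim.

\medskip
Now let $x,y\in K$ be arbitrary, and write $x=s+x_0$ and $y=t+y_0$ as in Equation (\ref{center-eq}). Then $x_0,y_0\in K$, and:
\begin{equation*}
x\circ y=st+sy_0+tx_0+x_0\circ y_0,\qquad\{x,y\}=\{x_0,y_0\}.
\end{equation*}
By Claim (\ref{centered}), $\Lip(x\star y)\leq|s|+|t|+\|x_0\|+\|y_0\|=\|x\|+\|y\|$. The Leibniz inequality follows by homogeneity.
\end{proof}

\begin{corollary}\label{holder}
For all Leibniz spaces $\A,\B$:
\begin{equation*}
\tfrac12\prop(\A,\B)\leq\lprox(\A,\B)\leq8\sqrt{\diam(\A)\,\prop(\A,\B)}+114\,\prop(\A,\B).
\end{equation*}
\end{corollary}

\begin{proof}
The first inequality is in Proposition (\ref{easy}). For the second, apply Proposition (\ref{trek}) and Theorem (\ref{rectify}) with $\varepsilon=2\lambda$ and $2\rho=\diam(\A)$, and let $\lambda$ decrease to $\prop(\A,\B)$.
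\end{proof}

\section{Spaces without Short Bridges}

We show in this section that Corollary (\ref{holder}) has no analogue for bridges. The obstruction applies to all Lip-norms of the following kind.

\begin{definition}
A Lip-norm on a finite dimensional C*-algebra $\D$ is \emph{differential} when it is the restriction to $\sa{\D}$ of $x\mapsto\|\partial x\|$, for a derivation $\partial$ from $\D$ into a normed $\D$-bimodule. Here the norm of a bimodule must satisfy $\|x\cdot m\cdot y\|\leq\|x\|\|m\|\|y\|$.
\end{definition}

\begin{example}\label{family}
Let $I$ be a finite set, let $\Hil$ be a Hilbert space, and let $V:\ell^2(I)\to\Hil$ be a linear surjection such that each $v_i=Ve_i$ is a unit vector. For $v\in\Hil$ and $x\in B(\Hil)$, set:
\begin{equation*}
\|v\|_V=\min\{\|\theta\|_1:V\theta=v\},\qquad\tn{x}_V=\sup\{\|xv\|_V:\|v\|\leq1\}.
\end{equation*}
Then $\|x\|\leq\tn{x}_V$. Let $\A_V=B(\Hil)\oplus\C$. The space $(B(\Hil),\tn{\cdot}_V)$ is a normed $\A_V$-bimodule for $(x,s)\cdot m\cdot(y,t)=smy$, and $(x,s)\mapsto x-s$ is a derivation into it, with kernel the scalars. By \cite[Propositions 1.5 and 2.1]{Rieffel10}:
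\begin{equation*}
\Lip_V(x,s)=\max\left\{\tn{x-s}_V,\tn{(x-s)^\ast}_V\right\}
\end{equation*}
is a C*-metric on the finite dimensional algebra $\A_V$. Its Lip-norm is differential, and $\diam(\A_V)\leq2$.
\end{example}

\begin{notation}
Let $p\geq5$ be a prime, and let $I$ be the set of the $p^5$ polynomials of degree at most $4$ over $\mathbb F_p$. For $i\in I$, let $v_i\in\ell^2(\mathbb F_p^2)$ be $p^{-1/2}$ times the indicator function of the graph of $i$. Distinct graphs share at most four points, so:
\begin{equation*}
|\langle v_i,v_j\rangle|\leq\sigma:=4/p\qquad(i\neq j).
\end{equation*}
Let $\Hil$ be the span of the $v_i$, which has dimension at most $p^2$, and let $Ve_i=v_i$. We denote by $\A_p$ the space of Example (\ref{family}) for this $V$, and by $\B_p$ the one for the identity map of $\ell^2(I)$. In the second case we write $\tn{\cdot}$ with no subscript: it is the operator norm from $\ell^2(I)$ to $\ell^1(I)$.
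\end{notation}

A few of the vectors $v_i$ at a time are nearly orthonormal, while the whole family satisfies many linear relations. The propinquity sees only the first fact. Derivations detect the second.

\begin{proposition}\label{close}
Let $\tau=\sigma^{1/3}$, $\eta=5\tau$ and $\varepsilon=2\eta^{1/4}$. If $p$ is so large that $\varepsilon\leq1$, then there is an $\varepsilon$-correspondence between $\A_p$ and $\B_p$.
\end{proposition}

\begin{proof}
We write $\|\cdot\|_\infty$ for the largest modulus of an entry of a vector or matrix indexed by $I$. The Gram matrix $G=V^\ast V$ satisfies $\|G-1\|_\infty\leq\sigma$. For $x\in B(\Hil)$, let $\widehat x=V^\ast xV$. Set:
\begin{equation*}
\mathcal X=\{x=x^\ast\in B(\Hil):\tn{x}_V\leq1\},\qquad\mathcal Y=\{y=y^\ast\in B(\ell^2(I)):\tn{y}\leq1\}.
\end{equation*}
The rows and columns of any $y\in\mathcal Y$ have $\ell^1$-norm at most $1$. We say that $x\in\mathcal X$ and $y\in\mathcal Y$ \emph{match} when $\|\widehat x-y\|_\infty\leq\eta$, and we define:
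\begin{equation*}
R=\left\{\big((x+s,s),(y+s,s)\big):s\in\R,\ x\text{ and }y\text{ match}\right\}.
\end{equation*}
This set is closed, convex, symmetric and invariant under the addition of scalars.

We shall use the fact that a matrix $m$ with rows $r_i$ satisfies:
\begin{equation}\label{rows-eq}
\sum_i\|r_i\|_2^2\leq\|m\|_{\ell^2\to\ell^1}^2 .
\end{equation}
Indeed, $\|\sum_i\pm r_i\|_2\leq\|m\|_{\ell^2\to\ell^1}$ for all choices of signs, and we can average the squares.

\begin{claim}
The set $R$ projects onto both Lipschitz balls.
\end{claim}

For $F\subseteq I$, let $P_F$ be the projection onto $\ell^2(F)$. We have $\|VP_F\|^2\leq1+\sigma|F|$.

Let $y\in\mathcal Y$, let $F=\{i:\|ye_i\|_2\geq\tau\}$ and let $y_F=P_FyP_F$. Then $\|y-y_F\|_\infty\leq\tau$. By Inequality (\ref{rows-eq}), $|F|\leq\tau^{-2}$, so $\sigma|F|\leq\tau$. Hence $x=(1+\tau)^{-1}Vy_FV^\ast$ lies in $\mathcal X$. Expanding $G=1+(G-1)$, we find:
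\begin{equation*}
\|(1+\tau)\widehat x-y_F\|_\infty=\|Gy_FG-y_F\|_\infty\leq2\sigma+\sigma^2|F|\leq3\tau .
\end{equation*}
Since $\|\widehat x\|_\infty\leq1$, we get $\|\widehat x-y\|_\infty\leq5\tau$. So $x$ and $y$ match.

Conversely, let $x\in\mathcal X$. If $\|v\|\leq1$, then $xv=V\theta$ with $\|\theta\|_1\leq1$. Thus for any $F\subseteq I$:
\begin{equation}\label{local-eq}
\|P_FV^\ast xv\|_1=\|P_FG\theta\|_1\leq1+\sigma|F| .
\end{equation}
By Inequality (\ref{rows-eq}), $\sum_{i\in F}\|xv_i\|^2\leq(1+\sigma|F|)^2$. Now take $F=\{i:\|xv_i\|\geq\tau\}$. If $F$ had a subset with $\lceil2\tau^{-2}\rceil$ elements, this estimate for that subset would give $2\leq(1+3\tau)^2$. This is false, as $\tau\leq1/80$. So $\sigma|F|\leq2\tau$. By Inequality (\ref{local-eq}), $y=(1+2\tau)^{-2}P_F\widehat xP_F$ lies in $\mathcal Y$. The entries of $\widehat x-y$ have modulus at most $4\tau$ on $F\times F$, and at most $\tau$ elsewhere. So $x$ and $y$ match.

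\begin{claim}
The relation $R$ satisfies \textup{(C1)}.
\end{claim}

Let $x$ and $y$ match. Let $\lambda$ and $\mu$ be the maxima of the spectra of $(x,0)$ and $(y,0)$, so that $\lambda,\mu\in[0,1]$. Suppose $\lambda>\mu$, and let $v$ be a unit eigenvector of $x$ for $\lambda$. Then $\lambda v=V\theta$ with $\|\theta\|_1\leq1$, and $\|\theta\|_2^2\leq\|V\theta\|^2+\sigma=\lambda^2+\sigma$. Thus:
\begin{equation*}
\lambda^3=\langle\widehat x\theta,\theta\rangle\leq\langle y\theta,\theta\rangle+\eta\leq\mu(\lambda^2+\sigma)+\eta .
\end{equation*}
Hence $(\lambda-\mu)^3\leq\lambda^2(\lambda-\mu)\leq2\eta$. If instead $\mu>\lambda$, let $\theta$ be an eigenvector of $y$ for $\mu$ with $\|\theta\|_2=\mu$. Then $\|\theta\|_1\leq1$ and:
\begin{equation*}
\mu^3=\langle y\theta,\theta\rangle\leq\langle xV\theta,V\theta\rangle+\eta\leq\lambda(\mu^2+\sigma)+\eta .
\end{equation*}
In all cases, $|\lambda-\mu|\leq(2\eta)^{1/3}\leq\varepsilon$. Changing signs, we get the same bound for the minima of the spectra. This proves the claim.

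\begin{claim}
The relation $R$ satisfies \textup{(C2)}.
\end{claim}

Let $x,y$ match and let $x',y'$ match. Write $x'v_j=V\theta_j$ with $\|\theta_j\|_1\leq1$. Then $G\theta_j=\widehat{x'}e_j$, so $\|\theta_j-y'e_j\|_\infty\leq\sigma+\eta$. Since $\widehat{xx'}e_j=\widehat x\theta_j$, we obtain:
\begin{equation}\label{product-eq}
\|(\widehat{xx'}-yy')e_j\|_\infty\leq\|(\widehat x-y)\theta_j\|_\infty+\|y(\theta_j-y'e_j)\|_\infty\leq3\eta .
\end{equation}

Let $Z,Z'\in R$ be given by these two matching pairs and by scalars $s,s'$. Let $M=\|Z\|+\|Z'\|+2\varepsilon$, so that $M\geq|s|+|s'|$. Up to a scalar, $Z\star Z'/M$ equals $((u,0),(z,0))$, where $u\in\mathcal X$ and $z\in\mathcal Y$ by the Leibniz inequality. For the Jordan product, $Mu=x\circ x'+sx'+s'x$. For the Lie product, $Mu=\{x,x'\}$. The same formulas give $Mz$ in terms of $y,y'$. By Inequality (\ref{product-eq}), $\|\widehat u-z\|_\infty\leq3\eta/M+\eta$.

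Choose $z_0\in\mathcal Y$ matching $u$, and set $r=z-z_0$. Then $\tn{r}\leq2$ and $\|r\|_\infty\leq3\eta/(2\varepsilon)+2\eta$. Let $\theta=rv$, where $v$ is a unit eigenvector of $r$ for an eigenvalue of largest modulus. As $\|\theta\|_1\leq2$:
\begin{equation*}
\|r\|^3=|\langle r\theta,\theta\rangle|\leq4\|r\|_\infty\leq\frac{14\eta}{\varepsilon}\leq\varepsilon^3 .
\end{equation*}
So $Z\star Z'/M$ is within $\varepsilon$ of a point of $R$.
\end{proof}

\begin{proposition}\label{far}
If $p$ is large, then every admissible differential Lip-norm $\Lip$ on $\A_p\oplus\B_p$ satisfies $h(\Lip)\geq1/3$.
\end{proposition}

\begin{proof}
Write $\Lip=\|\partial(\cdot)\|$ and $I=\{0,1,\ldots,n\}$, with $n=p^5-1$. Let $(e_{ij})$ be the matrix units of $B(\ell^2(I))$. For $1\leq i\leq n$, let $b_i=(e_{0i}+e_{i0},0)\in\B_p$. Then $b_i$ has Lip-norm $\sqrt2$, and $\|\sum_i\theta_ib_i\|=\|\theta\|_2$ for all $\theta\in\R^n$. By admissibility and finite dimensionality, there are self-adjoint $x_i=(a_i,b_i)$ with $\|\partial x_i\|=\sqrt2$.

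Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\{\theta:\sum_i\theta_ia_i=0\}$. The dimension of $\sa{\A_p}$ is at most $p^4+1$, so $\operatorname{tr}\Pi\geq n-p^4-1$. The rows of $\Pi$ lie in its range and have Euclidean norm at most $1$. Therefore:
\begin{equation*}
y_i=\sum_j\Pi_{ij}x_j=\Big(0,\sum_j\Pi_{ij}b_j\Big)
\end{equation*}
satisfies $\|y_i\|\leq1$. Consider the self-adjoint element:
\begin{equation*}
w=\frac1n\sum_{i,j}\Pi_{ij}x_ix_j=\frac1n\sum_ix_iy_i .
\end{equation*}
Its coordinate in $\A_p$ is zero. Since $b_ib_j=(\delta_{ij}e_{00}+e_{ij},0)$, the state of $\B_p$ defined by the vector $e_0$ takes the value $\operatorname{tr}(\Pi)/n$ on $w$. Hence $\operatorname{tr}(\Pi)/n\leq h(\Lip)\Lip(w)$.

On the other hand, since $\Pi$ is symmetric:
\begin{equation*}
\partial w=\frac1n\sum_i\big((\partial x_i)\cdot y_i+y_i\cdot(\partial x_i)\big),
\end{equation*}
so $\Lip(w)\leq2\sqrt2$. As $\operatorname{tr}(\Pi)/n$ tends to $1$ and $2\sqrt2<3$, the result follows.
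\end{proof}

\begin{theorem}\label{counter}
The finite dimensional compact C*-metric spaces $\A_p$ and $\B_p$ have diameter at most $2$, and:
\begin{equation*}
\lim_{p\to\infty}\prop(\A_p,\B_p)=0,\qquad\text{while}\qquad\beta(\A_p,\B_p)\geq\frac16\text{ for all large $p$.}
\end{equation*}
Moreover, there are finite dimensional Leibniz spaces $\D_p$, of uniformly bounded diameter, such that $\beta(\A_p,\D_p)$ and $\beta(\D_p,\B_p)$ both tend to $0$.
\end{theorem}

\begin{proof}
By Proposition (\ref{close}) and Theorem (\ref{rectify}), there are admissible Leibniz Lip-norms $\Lip_p$ on $\A_p\oplus\B_p$ with $h(\Lip_p)\to0$. Let $\D_p=(\A_p\oplus\B_p,\Lip_p)$, which has diameter at most $2+2h(\Lip_p)$. All three limits follow from Proposition (\ref{easy}).

Now let $(\D,\omega,\pi,\pi')$ be a bridge from $\A_p$ to $\B_p$ of length less than $\lambda$. Let $\A_p\oplus\B_p$ act on $\D$ through $\pi$ on the left and through $\pi'$ on the right. Then $(a,b)\mapsto\lambda^{-1}(\pi(a)\omega-\omega\pi'(b))$ is a derivation. The Lip-norm of Theorem (\ref{known}) is thus the maximum of the norms of three derivations. Taking the $\ell^\infty$-sum of the three bimodules, we see that it is differential. Proposition (\ref{far}) gives $2\lambda\geq1/3$ for large $p$.
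\end{proof}

\section{Comparison of the proximity with the propinquity}

We conclude with the consequences of Theorem (\ref{main}) for Rieffel's proximity.

\begin{definition}
A class $\mathcal U$ of Leibniz spaces is \emph{uniformly compact} when its members have uniformly bounded diameters and $\sup_{\A\in\mathcal U}n(\A,\delta)<\infty$ for every $\delta>0$.
\end{definition}

\begin{lemma}\label{bounded}
A class which is totally bounded for $\prop$ is uniformly compact.
\end{lemma}

\begin{proof}
Suppose $\prop(\A,\B)<\lambda$. By Proposition (\ref{trek}), Condition (C1) and Inequality (\ref{difference-eq}), we have $\diam(\B)\leq\diam(\A)+4\lambda$ and $n(\B,5\lambda)\leq n(\A,\lambda)$. For each $\lambda>0$, apply these bounds to the centers $\A$ of finitely many open balls of radius $\lambda$ which cover the class.
\end{proof}

\begin{theorem}\label{uniform}
Let $\mathcal U$ be a uniformly compact class. For every $\varepsilon>0$ there is $\lambda>0$ such that, for every $\A\in\mathcal U$:
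\begin{enumerate}
\item if $\B$ is any Leibniz space with $\prop(\A,\B)<\lambda$, then $\beta(\A,\B)<\varepsilon$;
\item if $\A=\A_1,\A_2,\ldots,\A_{k+1}$ are any compact C*-metric spaces, then:
\begin{equation*}
\sum_{j=1}^k\prox(\A_j,\A_{j+1})<\frac\lambda2\quad\Longrightarrow\quad\prox(\A_1,\A_{k+1})<2\varepsilon .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho>0$ such that $2\rho$ bounds the diameters in $\mathcal U$. Let $\delta=\varepsilon/3$, choose $d$ with $4\rho/d\leq\varepsilon/3$, and let $n$ bound $n(\A,\delta)$ on $\mathcal U$. Then choose $\lambda\leq\rho/2$ so small that $4\lambda+4(324(n+1))^{d/2}\sqrt{\rho\lambda}<\varepsilon/3$. Theorem (\ref{main}) gives (1).

Under the hypothesis of (2), Proposition (\ref{easy}) and the triangle inequality for $\prop$ give $\prop(\A_1,\A_{k+1})<\lambda$. We conclude by (1), since $\prox\leq2\beta$.
\end{proof}

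\begin{theorem}\label{same}
Let $\mathcal C$ be any class of Leibniz spaces, let $(\A_k)$ be a sequence in $\mathcal C$, and let $\A\in\mathcal C$. Let $\mathsf d$ be one of $\beta$, $\prop_{\mathcal C}$ and $\lprox$. If $\mathcal C$ consists of compact C*-metric spaces, then $\mathsf d$ may also be Rieffel's proximity $\prox$. We have:
\begin{align*}
\lim_{k\to\infty}\mathsf d(\A_k,\A)=0&\iff\lim_{k\to\infty}\prop(\A_k,\A)=0,\\
\lim_{j,k\to\infty}\mathsf d(\A_j,\A_k)=0&\iff\lim_{j,k\to\infty}\prop(\A_j,\A_k)=0.
\end{align*}
\end{theorem}

\begin{proof}
In every case, $\frac12\prop\leq\mathsf d\leq2\beta$ by Proposition (\ref{easy}). This gives the implications from left to right. A sequence which converges, or is Cauchy, for $\prop$ is totally bounded, and hence uniformly compact by Lemma (\ref{bounded}). The converse implications thus follow from Theorem (\ref{uniform}).
\end{proof}

In particular, the topology of $\prop_{\mathcal C}$ is the restriction to $\mathcal C$ of the topology of $\prop$, whatever intermediate spaces one allows in treks. We also obtain a general answer to the question which motivated \cite{Rieffel09}.

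\begin{corollary}
Every sequence of compact C*-metric spaces which converges for Rieffel's proximity is Cauchy for Rieffel's proximity.
\end{corollary}

\begin{proof}
By Theorem (\ref{same}), the sequence converges for $\prop$. It is therefore Cauchy for $\prop$, and so for $\prox$ by the same theorem.
\end{proof}

\end{document}
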